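# The motivic conductor of an arbitrary reciprocity sheaf: local formulas and purity without normal crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rülling and Saito attached a motivic conductor to every reciprocity sheaf over a perfect field, and identified it with classical conductors in several examples. We prove that for every reciprocity sheaf it is given both by an Abbes–Saito formula and by a Rosenlicht–Serre formula involving a single local symbol. We also prove Zariski–Nagata purity and the global Abbes–Saito formula for every effective Cartier divisor on every smooth scheme. No normal crossing condition, smooth compactification or resolution of singularities is needed. As applications, we determine the graded pieces of the ramification filtration in characteristic zero, and the conductor of torsors under all finite commutative group schemes.

## 1. Introduction

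Let $k$ be a perfect field and $F$ a reciprocity sheaf over $k$ [KSY2]. Smooth schemes are separated and of finite type over $k$. All morphisms and subfields are over $k$.

A *modulus pair* $(X,D)$ is a separated $k$-scheme of finite type with an effective Cartier divisor such that $U=X\setminus D$ is smooth. If $X$ is proper, $\tilde F(X,D)$ consists of the $a\in F(U)$ with the following property: $i_0^*V^*a=i_1^*V^*a$ for every smooth $S$ and every prime correspondence $V$ from $\mathbb A^1_S$ to $U$ such that $\infty\ge D$ on the normalization of its closure in $\mathbb P^1_S\times X$. For general $X$, one takes the union of these groups over all compactifications of $(X,D)$.

For a codimension one point $\eta$ of a smooth scheme $X$, put $L_\eta=\operatorname{Frac}\mathcal O^h_{X,\eta}$. Let $\Phi$ be the class of these fields. For $L\in\Phi$ we use the usual notation $\mathcal O_L,\mathfrak m_L,\kappa_L,v_L$, and put $U_L^{(n)}=1+\mathfrak m_L^n$. The *motivic conductor* of [RS] is
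$$c_L(a)=\min\{n\ge 0: a\in \mathrm{fil}_nF(L)\},\qquad \mathrm{fil}_nF(L)=\tilde F(\mathcal O_L,\mathfrak m_L^{-n}).$$

### Previous results

Theorem 1 of [RS] computes $c_L$ case by case. It treats commutative algebraic groups when $\operatorname{trdeg}_kL=1$, where it gives the Rosenlicht–Serre conductor. It also treats Witt vectors, characters of $\pi_1$ and rank one connections. Further examples are computed in [RS3], [RR] and [ORZ].

For general $F$, the strongest results I know are the following. **All of them assume that $X$ is smooth and that $D$ has simple normal crossing (SNC) support.** Let $(*)$ be the further hypothesis that $(X,D)$ has a smooth projective compactification with SNC boundary.

* Under $(*)$, membership in $\tilde F(X,D)$ can be tested at the generic points of $D$ [RS1, Thms 1.4, 1.6]. If $D$ is reduced or has smooth support, $(*)$ is not needed [Sa1, Sa2].
* Under $(*)$, it can be tested by the higher local symbols along all Paršin chains over all function fields [RS2].
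* Under $(*)$, it can be tested on the Abbes–Saito dilatation, and the characteristic form is injective on graded pieces [RS3, Thms 1, 2].
* Under $(*)$ and resolution of singularities in dimension $\le r$, it can be tested in dimension $\le r$ when $F$ has level $r$ [RS1, Thm 1.4].

In the symbol and dilatation criteria, $(*)$ can be dropped if $F$ has level $\le3$. For the symbol criterion it can also be dropped if $D$ is reduced.

Here $F$ has *level $r$* if a section over $\mathbb A^1_S$ comes from $S$ whenever it is constant on $\mathbb A^1_z$ for all $z\in S$ with $\operatorname{trdeg}_kk(z)\le r-1$.

### New results

*Coordinates* on $L\in\Phi$ are elements $x=(x_1,\dots,x_d)$ of $\mathcal O_L$ such that $t=x_1$ is a uniformizer and $x_2,\dots,x_d$ lift a separating transcendence basis of $\kappa=\kappa_L$. For a tuple of variables $\tau$, let $L\langle\tau\rangle\in\Phi$ be the fraction field of $(\mathcal O_L[\tau]_{(t)})^h$. Hensel's lemma gives two constructions.

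* For $n\ge1$ and $\tau=(\tau_1,\dots,\tau_d)$, let $\iota_n:\mathcal O_L\to\mathcal O_{L\langle\tau\rangle}$ be the homomorphism congruent to the inclusion modulo $t$ with $\iota_n(x_i)=x_i+t^n\tau_i$. Put $\delta_n(a)=\iota_na-a$.
* Let $L^\sharp=L\langle s,\lambda_2,\dots,\lambda_d\rangle$. Let $K^\sharp\subset\mathcal O_{L^\sharp}$ be the coefficient field containing $s$, the $\lambda_i$, and the elements $x_i-\lambda_it$ for $i\ge2$. It defines a local symbol $F(L^\sharp)\times L^{\sharp\times}\to F(K^\sharp)$.

**Theorem A.** *Let $F$ be any reciprocity sheaf, $L\in\Phi$, $a\in F(L)$ and $n\ge1$. The following are equivalent.*

1. $c_L(a)\le n$.
2. $\delta_n(a)\in F(\mathcal O_{L\langle\tau\rangle})$.
3. $(a,U^{(n)}_{L^\sharp})_{K^\sharp}=0$.
4. $(a,1+st^m)_{K^\sharp}=0$ *for all $m\ge n$.*

The choice of $K^\sharp$ matters. Take $F=\mathbb G_a$ in odd characteristic $p$ and $a=x_2/t^p$, which has conductor $p$. For a coefficient field containing $x_2$ and $s$, the symbols $(a,1+st^m)$ vanish for all $m\ge2$. In contrast, $(a,1+st^{p-1})_{K^\sharp}=-s\lambda_2$.

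A *test map* to $(X,D)$ is a morphism $\rho:\operatorname{Spec}\mathcal O_M\to X$, with $M\in\Phi$, that sends the generic point into $U$. The dilatation $P(X,D)\supset U\times U$ is recalled in §3.

**Theorem B.** *Let $X$ be any smooth scheme, $D$ any effective Cartier divisor on $X$, and $a\in F(X\setminus D)$. The following are equivalent.*

1. $a\in\tilde F(X,D)$.
2. $c_{L_\eta}(a)\le\operatorname{mult}_\eta D$ *at every generic point $\eta$ of $D$.*
3. $p_2^*a-p_1^*a\in F(P(X,D))$.
4. $c_M(\rho^*a)\le v_M(\rho^*D)$ *for every test map $\rho$.*

*If $F$ has level $r\ge1$, it suffices in (4) to use fields $M$ with $\operatorname{trdeg}_kM\le r$.*

For $a\in\mathrm{fil}_nF(L)$, the *characteristic form* $\psi_n(a)$ is the reduction of $\delta_n(a)$ modulo $t$. Put
$$\operatorname{Add}_F(\kappa)=\{\phi\in F(\kappa[T]):\phi(T+T')=\phi(T)+\phi(T')\}.$$

**Theorem C.** *Let $n\ge2$.*

1. *$\psi_n$ embeds $\mathrm{fil}_nF(L)/\mathrm{fil}_{n-1}F(L)$ in the group of additive elements of $F(\kappa[\tau_1,\dots,\tau_d])$.*
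2. *If $n$ is invertible in $k$, then $\psi_n(a)$ depends only on $\tau_1$.*
3. *If $\operatorname{char}k=0$, then $\psi_n$ identifies $\mathrm{fil}_n/\mathrm{fil}_{n-1}$ with $\operatorname{Add}_F(\kappa)$. Identify $\kappa$ with the coefficient field containing $x_2,\dots,x_d$. Then the elements of $\mathrm{fil}_nF(L)$ are exactly the sums*
$$a_0+\sum_{j=1}^{n-1}\phi_j(t^{-j}),\qquad a_0\in\mathrm{fil}_1F(L),\quad \phi_j\in\operatorname{Add}_F(\kappa),$$
*and this expression is unique.*

Theorem B removes both the SNC hypothesis and $(*)$. The first improvement is new even in characteristic zero. It is not a formal consequence of resolution, since one must bound the conductor along the exceptional divisors.

The equivalence A(1)⇔(2) and statement C(1) were known under $(*)$, so in particular in characteristic zero. They are now unconditional. Conditions A(3) and A(4) replace all the higher symbols of [RS2] by one classical symbol. Theorem C(3) answers, at generic points in characteristic zero, the question in the introduction of [RS3] about the image of the characteristic form.

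Finally, Theorem D in §8 makes the conductor of $H^1_{\rm fppf}(-,G)$ explicit for every infinitesimal unipotent $G$. In [RS] this was done for $G=\alpha_p$.

### Method and credits

The dilatation and the additive characteristic form come from the work of Abbes and T. Saito, as adapted in [RS3]. The implication A(1)⇒(2) is [RS3, Thm 2.6]. We reprove it because we need a sharper form. Testing against $1+st^m$ and varying the coefficient field appear in [RS, §§6–7]. Automorphisms close to the identity are used in [RS1, §3].

Our starting point is that the dilatation is smooth for *every* divisor. This lets us work on $\mathbb P^d$ with a singular boundary. The other ingredients are a reciprocity computation on a generic line (§4), a deformation that makes residue extensions separable (§5), and a height estimate at infinity (§6).

## 2. Facts that we use

We extend $F$ and its transfers to regular pro-smooth schemes as in [RS, §2]. We call $a\in F(L)$ *regular* if it lies in $F(\mathcal O_L)$, and then write $\bar a\in F(\kappa_L)$ for its reduction. We abbreviate $c_{L_\eta}$ to $c_\eta$, and similarly for other invariants.

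**(F1) Injectivity and purity** ([KSY1, Thm 6], [KSY2, Cor 3.2.3], [Sa1, Cor 0.3]). For $X$ smooth and connected, $F(X)\to F(k(X))$ is injective. Its image consists of the elements that are regular at all points of codimension one.

**(F2) Approximation** ([RS, Lemmas 4.36, 4.41]). Let $z_1,\dots,z_r$ be distinct closed points of a regular curve $C$ over a function field $K$. Then $F(K(C))\to\bigoplus_iF(L_{z_i})/F(\mathcal O_{L_{z_i}})$ is surjective.

**(F3) Formal properties of $c$** ([RS, Lemma 4.6, Thm 4.15, Cor 4.16]).

* The filtration by the subgroups $\mathrm{fil}_nF(L)$ is exhaustive, and $\mathrm{fil}_0F(L)=F(\mathcal O_L)$.
* For an extension $L'/L$ in $\Phi$ of ramification index $e$, we have $c_{L'}(a)\le e\,c_L(a)$. If it is finite, then $c_L(\operatorname{Tr}b)\le\lceil c_{L'}(b)/e\rceil$.
* If $a\in\tilde F(X,D)$, then $c_M(\rho^*a)\le v_M(\rho^*D)$ for all test maps $\rho$.
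* If $X$ is proper, each $a\in F(U)$ lies in $\tilde F(X,ND)$ for some $N$.
* $V\mapsto\tilde F(V,D|_V)$ is a Nisnevich sheaf on $X$.

**Local symbols** ([RS, 4.34–4.40]). Let $K\subset\mathcal O_L$ be a subfield with $[\kappa_L:K]<\infty$. Then $\mathcal O_L=\mathcal O^h_{C,z}$ for a regular projective $K$-curve $C$. We can choose $C$ so that finitely many given elements of $L$ and $F(L)$ are defined over $K(C)$.

The symbol $(a,u)_{C/K,z}$ does not depend on this choice. Indeed, for a larger model $(C',z')\to(C,z)$, apply the projection formula [RS, (LS8)] to a function close to $u$ at $z'$ and close to $1$ at the other points over $z$. We obtain a bilinear pairing $(\,,)_K:F(L)\times L^\times\to F(K)$ with the following properties.

* **(S1)** If $a$ is regular, then $(a,u)_K=v_L(u)\operatorname{Tr}_{\kappa_L/K}\bar a$.
* **(S2)** If $n\ge1$ and $c_L(a)\le n$, then $(a,U_L^{(n)})_K=0$.
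* **(S3)** On a regular projective $K$-curve $C$, we have $\sum_z(a,u)_z=0$ for $a\in F(K(C))$ and $u\in K(C)^\times$.
* **(S4)** $(\sigma a,\sigma u)_K=(a,u)_K$ for every $K$-automorphism $\sigma$ of $\mathcal O_L$. This follows from independence of the model.

**Hensel's lemma.** For a local ring $R$, let $R\{y\}$ be the henselization of $R[y]$ at $(\mathfrak m_R,y)$. We use two standard facts.

* **(H1)** Given coordinates $x$, the ring $\mathcal O_L$ is ind-étale over $k[x]$. So for a henselian pair $(B,J)$, a homomorphism $\mathcal O_L\to B/J$ lifts uniquely to $B$ once lifts of the images of the $x_i$ are prescribed.
* **(H2)** For any coefficient field $K$ and uniformizer $y$, we have $\mathcal O_L=K\{y\}$. So for another uniformizer $y'$ there is a $K$-automorphism $\sigma$ with $\sigma y=y'$. It is the identity modulo $y'-y$.

These facts give a useful reduction.

**(N)** *Given $a\in F(L)$, there is an irreducible $\pi\in k[x_1,\dots,x_d]$ such that $L\cong L_\eta$ for the generic point $\eta$ of $V(\pi)\subset\mathbb A^d$. Modulo $F(\mathcal O_L)$, the element $a$ comes from $F(k(x_1,\dots,x_d))$.*

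Indeed, $\kappa_L$ is the function field of a hypersurface because $k$ is perfect. By (H2), $\kappa_L$ determines $\mathcal O_L$. The last assertion is (F2).

A *model* of $(L,a)$ will be a smooth affine $X$ on which the given coordinates define an étale map to $\mathbb A^d$, subject to three conditions: $Z=\operatorname{div}(t)$ is integral, $L$ is the field attached to the generic point of $Z$, and $a$ comes from $F(X\setminus Z)$. Models exist by spreading out.

## 3. The Abbes–Saito conductor

An *embedding* $\mathcal O_L\to\mathcal O_M$ is an injective local homomorphism, with $L,M\in\Phi$. For $n\geq 1$, two embeddings $\sigma_1,\sigma_2$ are *$n$-close* if they have the same ramification index $e$ and agree modulo $\mathfrak m_M^{en}$.

Put $\alpha_L(a)=0$ if $a$ is regular. Otherwise let $\alpha_L(a)$ be the least $n\ge1$ such that $\sigma_2a-\sigma_1a$ is regular for all $n$-close pairs, or $\infty$ if there is no such $n$. The sets $\{\alpha_L\le n\}$ form an increasing sequence of subgroups. The definition gives $\alpha_M(\sigma a)\le e\,\alpha_L(a)$ for an embedding $\sigma$ of index $e$.

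Let $X$ be smooth and $D$ any effective Cartier divisor. Blow up $X\times X$ along the diagonally embedded $D$. Let $P=P(X,D)$ be the open subscheme on which $p_1^*D$ and $p_2^*D$ both equal the exceptional divisor, which we denote by $D_P$. Then $P\setminus D_P=U\times U$.

Call two test maps $\rho_1,\rho_2$ with the same source *$D$-close* if $\rho_1^*D=\rho_2^*D$ and they agree on this closed subscheme. By the universal property of blowing up, a $D$-close pair is the same as a test map to $(P,D_P)$.

Suppose that $X$ is affine, $\mathcal O(X)$ is generated by $y_1,\dots,y_r$, and $D=\operatorname{div}f$. Then $P$ is the locus where $w=p_2^*f/p_1^*f$ is invertible in the $p_1^*f$-chart of the blow-up. Thus $P$ is affine, and $\mathcal O(P)$ is generated by
$$p_1^*y_i,\qquad \frac{p_2^*y_i-p_1^*y_i}{p_1^*f},\qquad w^{-1}.\tag{3.1}$$

Suppose also that $x:X\to\mathbb A^d$ is étale, and put $\tau_i=(p_2^*x_i-p_1^*x_i)/p_1^*f$. Then:

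> The map $(p_1,\tau):P\to X\times\mathbb A^d$ is étale. It identifies $D_P$ with an open subscheme of $D\times\mathbb A^d$ containing the zero section.

Étaleness is clear over $U$. Next, the map $(p_1,p_2^*x-p_1^*x):X\times X\to X\times\mathbb A^d$ is étale. On a neighbourhood $V$ of the diagonal, the inverse image of the zero section is the diagonal. Blowing up commutes with flat base change. So over $V$, the $p_1^*f$-chart is the base change of $V\to X\times\mathbb A^d$ along $(z,\tau)\mapsto(z,f(z)\tau)$. Over $D$ this last map factors through the zero section. Since $w=1$ on the diagonal, the assertion follows.

In particular **$P$ is smooth**, and $D_P$ has exactly one generic point over each generic point of $D$.

**Lemma 3.1.** *Let $a\in F(U)$ and $\delta=p_2^*a-p_1^*a$.*

(a) *Let $\eta$ be a generic point of $D$ of multiplicity $n$, and $\xi$ the generic point of $D_P$ over it. Then $\alpha_\eta(a)\le n$ if and only if $\delta$ is regular at $\xi$.*

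(b) *These conditions hold for all $\eta$ if and only if $\delta\in F(P)$. In that case $\rho_2^*a-\rho_1^*a$ is regular for all $D$-close pairs, and $\alpha_M(\rho^*a)\le v_M(\rho^*D)$ for all test maps $\rho$.*

*Proof.* (a) The projections induce an $n$-close pair $\mathcal O_{L_\eta}\rightrightarrows\mathcal O_{L_\xi}$. This proves one direction. Conversely, shrink $X$ so that $\eta$ is the only generic point of $D$. Then $\delta\in F(P)$ by (F1). An $n$-close pair gives a map $\operatorname{Spec}\mathcal O_M\to P$, along which $\delta$ pulls back to $\sigma_2a-\sigma_1a$.

(b) The first assertion is (F1). The second follows by pulling back $\delta$. For the third, let $m=v_M(\rho^*D)$. The case $m=0$ is clear. If $m\ge1$, composing $\rho$ with an $m$-close pair of embeddings gives a $D$-close pair. ∎

For a model $(X,Z)$ and $f=t^n$, we have $L_\xi=L\langle\tau\rangle$, and the projections induce the inclusion and $\iota_n$. Hence
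$$\alpha_L(a)\le n\iff\delta_n(a)\text{ is regular}.\tag{3.2}$$

**Lemma 3.2.** *For $n\ge1$, we have $\alpha_L(a)\le n+\alpha_{L\langle\tau\rangle}(\delta_na)$.*

*Proof.* Let $m=\alpha_{L\langle\tau\rangle}(\delta_na)$. By (3.2) we may assume $1\le m<\infty$. Take a model $(X,Z)$, and put $P=P(X,nZ)$ and $Z_P=p_1^*Z$. Lemma 3.1(b) applies to the section $\delta$ on the pair $(P,mZ_P)$.

Let $\sigma_1,\sigma_2$ be $(n+m)$-close. The test maps $(\sigma_1,\sigma_1)$ and $(\sigma_1,\sigma_2)$ to $P$ have the same first projection. They agree modulo $\sigma_1(t)^m$ on the first two kinds of generators in (3.1), hence also on $w$ and $w^{-1}$. So they are $mZ_P$-close. The pull-backs of $\delta$ along them are $0$ and $\sigma_2a-\sigma_1a$. Therefore $\sigma_2a-\sigma_1a$ is regular. ∎

## 4. Comparison with symbols

**Lemma 4.1.** *Let $K\subset\mathcal O_L$ be an infinite subfield with $\kappa_L/K$ finite separable, and let $K'$ be the coefficient field containing $K$. Suppose $n\ge1$ and $\alpha_L(a)\le n$.*

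(a) $(a,U_L^{(n)})_K=0$.

(b) *Suppose $n\ge2$. Let $u\in U_L^{(n-1)}$, let $y$ be a uniformizer, and let $\sigma$ be the $K'$-automorphism with $\sigma y=uy$. Then*
$$(a,u)_K=-\operatorname{Tr}_{\kappa_L/K}\overline{(\sigma a-a)}.$$

*Proof.* (a) Let $u\in U_L^{(n)}$. Since $\kappa_L$ is infinite, there is a uniformizer $y$ such that $y'=u(1+y)-1$ is also a uniformizer. Let $\sigma$ be the $K'$-automorphism with $\sigma y=y'$. It is $n$-close to the identity, so $\sigma a-a$ is regular. By (S4) and (S1),
$$(a,1+y)=(\sigma a,u(1+y))=(a,u(1+y)).$$
Hence $(a,u)=0$.

(b) Again $\sigma$ is $n$-close to the identity. By (S4) and (S1),
$$(a,y)=(\sigma a,uy)=(a,uy)+\operatorname{Tr}_{\kappa_L/K}\overline{(\sigma a-a)}.\qquad∎$$

For a converse to (a), it is enough to use one line. Let $\pi\in k[x_1,\dots,x_d]$ be irreducible and let $\eta$ be the generic point of $V(\pi)$. Put $K=k(x,\tau)$, and consider the generic line
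$$\ell:\mathbb A^1_K\to\mathbb A^d,\qquad\mu\mapsto x+\mu\tau.$$

The polynomial $\pi(x+\mu\tau)$ is irreducible in $k[x,\tau,\mu]$, by a change of variables. Its $\mu$-derivative is nonzero because $k$ is perfect. So it defines a closed point $z\in\mathbb A^1_K$ that is separable over $K$. The extension $L_z/L_\eta$ has ramification index one.

**Proposition 4.2.** *Let $a\in F(k(x))$ and $n\ge1$. If $(\ell^*a,U_z^{(n)})_K=0$, then $\alpha_\eta(a)\le n$.*

*Proof.* Choose $q\in k[x]$ prime to $\pi$ with $a\in F(k[x,1/\pi q])$. Choose $N\ge1$ bounding the motivic conductors of $\ell^*a$ at $\infty$ and at the zeros of $q(x+\mu\tau)$. Put $f=\pi^nq^N$ and $R=k[x,\tau]_{(\pi)}$. Define $H,Q,A,B\in R[\mu]$ by
$$H=f(x+\mu\tau)=f+\mu Q,\qquad A=1+\mu^{N+1}H,\qquad B=1+Q+(\mu-f)\mu^NH.$$
Then $\mu B=(\mu-f)A+H$, so
$$h:=\frac{\mu B}{(\mu-f)A}=1+\frac{H}{(\mu-f)A}.$$
The denominator is prime to $H$ in $K[\mu]$, because $A\equiv1\bmod H$ and $f(x+f\tau)\ne0$. Thus $h$ lies in $U^{(n)}$ at $z$, and in $U^{(N)}$ at the other zeros of $H$ and at $\infty$. The symbols $(\ell^*a,h)$ vanish at all these points. By (S1) and (S3),
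$$a(x+f\tau)-a(x)=[V(B)]^*a-[V(A)]^*a\quad\text{in }F(K).\tag{4.1}$$

We claim that the right side lies in $F(R)$. The polynomials $H$, $A$ and $B$ have the same leading coefficient. It is a nonzero element of $k[\tau]$, hence a unit of $R$. So $V(A)$ and $V(B)$ are finite and flat over $R$.

Clearly $V(A)$ does not meet $V(H)$. If $V(B)$ met $V(H)$, they would meet over the closed point of $\operatorname{Spec}R$. At such a point $f=0$, $Q=-1$ and $\mu Q=0$, so $\mu=0$. This would give
$$1+Q(0)=1+\sum_i\tau_i\,\partial f/\partial x_i\equiv0\pmod\pi,$$
which is false.

Hence $V(A)$ and $V(B)$ define finite correspondences from $\operatorname{Spec}R$ to $\operatorname{Spec}k[x,1/f]$. This proves the claim.

Now $R$ is the local ring of $P(\mathbb A^d,\operatorname{div}f)$ at the generic point of the boundary over $\eta$. So (4.1) and Lemma 3.1(a) give $\alpha_\eta(a)\le n$. ∎

**Corollary 4.3.** $\alpha_L\le c_L$.

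*Proof.* We may assume $n=c_L(a)\ge1$ and apply (N). By (F3), $c_z(\ell^*a)\le n$. Now use (S2) and Proposition 4.2. ∎

## 5. Traces, and the equality $\alpha=c$

The definition of $\tilde F$ involves curves over imperfect fields, and Lemma 4.1 does not apply at their inseparable points. The next proposition deals with this.

**Proposition 5.1.** *Let $L'/L$ be a finite extension in $\Phi$ of ramification index $e$. If $a\in F(L')$ and $\alpha_{L'}(a)\le e$, then $\alpha_L(\operatorname{Tr}_{L'/L}a)\le1$.*

*Proof.* **Step 1: the residue extension is separable.** Write $\mathcal O_L=K\{t\}$. Choose a regular projective $K$-curve $C$ and a point $z_0$ with $L'=L_{z_0}$, such that $t\in K(C)$ and $a\in F(K(C))$.

Changing $a$ by a regular element of $F(L')$ affects neither the hypothesis nor the conclusion. By (F2) we may therefore assume that $a$ is regular at the other zeros of $t$. Let $\Sigma$ be the finite set of points other than $z_0$ at which $a$ is not regular. Then $v_z(t)\le0$ for $z\in\Sigma$.

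By weak approximation, choose $g\in K(C)^\times$ with
$$v_{z_0}(g)\ge\max(e,c_{z_0}(a)),\qquad g/t\in U_z^{(c_z(a))}\quad(z\in\Sigma).$$
No zero of $g$ lies in $\Sigma$. So $c_z(a)\le v_z(g)$ at every zero $z$ of $g$. View $t$ and $g$ as finite maps from $C$ to the projective line with coordinate $s$. By (F3),
$$c_{s=0}(g_*a)\le1.\tag{5.1}$$

On the curve $C_{K(s)}$, consider the function
$$h=\frac{t-s}{g-s}=1+\frac{t-g}{g-s}.$$
At the point over $z_0$ we have $h\in U^{(e)}$, so $(a,h)=0$ there by Lemma 4.1(a). At the point over $z\in\Sigma$ we have $v(g-s)=v_z(t)$. So $h\in U^{(c_z(a))}$ there, and $(a,h)=0$ by (S2).

The divisor of $h$ is the generic point of the graph of $t$, minus that of the graph of $g$, plus a divisor pulled back from $C\setminus(\Sigma\cup\{z_0\})$. Therefore (S1) and (S3) give
$$t_*a-g_*a\in F(K)\subset F(K(s)).$$
With (5.1), this gives $c_{s=0}(t_*a)\le1$.

Identify the local field at $s=0$ with $L$ by $s\mapsto t$. Since $a$ is regular at the other zeros of $t$, we have $t_*a\equiv\operatorname{Tr}_{L'/L}a$ modulo $F(\mathcal O_L)$. Corollary 4.3 finishes this case.

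**Step 2: the general case.** Choose coordinates $(t,x_2,\dots,x_d)$ on $L$ and $(y,x'_2,\dots,x'_d)$ on $L'$. Put $A=\mathcal O_L\{\epsilon\}$ and $A'=\mathcal O_{L'}\{\epsilon\}$. By (H1) there is a local homomorphism $\phi:A\to A'$ that reduces to the given inclusion modulo $\epsilon$ and satisfies
$$\phi(\epsilon)=\epsilon,\qquad\phi(t)=t,\qquad\phi(x_i)=x_i+\epsilon x_i'\quad(i\ge2).$$

*The map $\phi$ is finite and flat.* The ring $A'$ is the henselization of a local ring essentially of finite type over $A_0=k[t,x_2,\dots,x_d,\epsilon]_{(t,\epsilon)}$, where $A_0$ acts through $\phi$. The closed fibre $\mathcal O_{L'}/(t)$ is finite over the residue field of $A_0$. By the structure theorem for quasi-finite algebras over henselian rings, $A'$ is finite over $A_0^h$, hence over $A$. It is flat because both rings are regular of dimension two.

*The map $A/(t)\to A'/(y)$ is generically separable.* Express the forms $d\bar x_i+\epsilon\,d\bar x'_i$ in the basis $d\bar x'_2,\dots,d\bar x'_d$. The determinant is a monic polynomial in $\epsilon$ over $\kappa_{L'}$, so it is nonzero. Hence $d\epsilon$ and the $d\phi(x_i)$ span the differentials of $\operatorname{Frac}(A'/(y))$. The relative differentials therefore vanish.

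Now spread out. Let $(X',\operatorname{div}y)$ be a model of $(L',a)$. We obtain a finite flat morphism $\phi:Y'\to Y$ of smooth affine schemes with these properties:

* $A$ is the henselization of $Y$ at a point, and $Y'\times_Y\operatorname{Spec}A=\operatorname{Spec}A'$;
* $Z=\operatorname{div}_Y(t)$ and $Z'=\operatorname{div}_{Y'}(y)$ are smooth and integral, and $\phi^*Z=eZ'$;
* $k(Z')/k(Z)$ is separable;
* the map $\operatorname{Spec}A'\to X'$ given by $\mathcal O_{L'}\subset A'$ extends to $Y'\to X'$.

Pull $a$ back to $Y'\setminus Z'$. By Lemma 3.1(b) for $(X',e\operatorname{div}y)$, it satisfies $\alpha\le e$ at the generic point of $Z'$. By Step 1, the section $b=\phi_*a\in F(Y\setminus Z)$ satisfies $\alpha\le1$ at the generic point of $Z$.

Apply Lemma 3.1(b) to $(Y,Z)$ and the test map $\rho:\operatorname{Spec}\mathcal O_L\to Y$ given by $\epsilon=0$. It gives $\alpha_L(\rho^*b)\le1$. Since $Y'\times_Y\operatorname{Spec}L=\operatorname{Spec}L'$, base change for transfers gives $\rho^*b=\operatorname{Tr}_{L'/L}a$. ∎

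**Proposition 5.2.** *Let $(X,D)$ be a proper modulus pair and $a\in F(U)$. If $\alpha_M(\rho^*a)\le v_M(\rho^*D)$ for all test maps, then $a\in\tilde F(X,D)$.*

*Proof.* Let $S$ be smooth and connected, and let $V$ be a prime correspondence as in the definition of $\tilde F$. Put $K=k(S)$, and let $C$ be the regular projective $K$-curve with function field $k(V)$. We have maps $g:C\to\mathbb P^1_K$ and $\nu:C\to X$ with $g^*\infty\ge\nu^*D$.

Let $b=V^*a\in F(\mathbb A^1_K)$. Its image in $F(L_\infty)$ is $\sum_{z\mid\infty}\operatorname{Tr}_{L_z/L_\infty}\nu^*a$. Each term satisfies the hypothesis of Proposition 5.1, so $\alpha_\infty(b)\le1$.

Extend scalars to the infinite field $K(s)$, and let $T$ be the coordinate on $\mathbb A^1$. Lemma 4.1(a) gives $(b,(T-1)/T)_\infty=0$. By (S1) and (S3), $b(0)=b(1)$ in $F(K(s))$. By (F1) this equality holds in $F(S)$. ∎

**Theorem 5.3.** $\alpha_L=c_L$ *for all $L\in\Phi$.*

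*Proof.* By Corollary 4.3 it remains to show $c_L\le\alpha_L$. By (N), we may assume that $L=L_\eta$ for a point $\eta$ of $\mathbb P^d$ and that $a\in F(k(\mathbb P^d))$. Put
$$D=\sum_\xi\alpha_\xi(a)\,\overline{\{\xi\}},$$
where $\xi$ runs over the codimension one points of $\mathbb P^d$. Almost all coefficients vanish, and all are finite by Corollary 4.3.

By (F1), $a\in F(\mathbb P^d\setminus D)$. Lemma 3.1(b) and Proposition 5.2 give $a\in\tilde F(\mathbb P^d,D)$. Hence $c_\eta(a)\le\alpha_\eta(a)$. ∎

Together with (3.2), this proves A(1)⇔(2).

## 6. Equivalence of the four conditions in Theorem B

The implication (1)⇒(4) is in (F3), and (4)⇒(2) is trivial. Theorem 5.3 and Lemma 3.1 give (2)⇔(3)⇒(4). We now assume (3) and (4), and prove (1).

By the sheaf property in (F3), we may assume that $X$ is connected and closed in $\mathbb A^r$, with coordinates $y_i$, and that $D=\operatorname{div}f$. Let $\bar X$ be the projective closure and $X_\infty$ its hyperplane section at infinity. If $f$ is the restriction of a polynomial of degree $m$, then $\bar D=\operatorname{div}f+mX_\infty$ is an effective Cartier divisor extending $D$.

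A map $\rho:\operatorname{Spec}L\to X$ extends to $\operatorname{Spec}\mathcal O_L\to\bar X$. Put
$$\operatorname{ht}(\rho)=v_L(\rho^*X_\infty)=\max\{0,-v_L(\rho^*y_1),\dots,-v_L(\rho^*y_r)\}.$$
Define the height of points of $P=P(X,D)$ in the same way, using the generators (3.1).

Apply (F3) to $\delta=p_2^*a-p_1^*a\in F(P)$ and the projective closure of $P$. We get an integer $N$ such that
$$c_M(\theta^*\delta)\le N\operatorname{ht}(\theta)\quad\text{for all }M\in\Phi\text{ and }\theta:\operatorname{Spec}M\to P.\tag{6.1}$$
We claim that for every $\rho:\operatorname{Spec}L\to U$,
$$c_L(\rho^*a)\le v_L(\rho^*\bar D)+(N+1)\operatorname{ht}(\rho).\tag{6.2}$$

If $\operatorname{ht}(\rho)=0$, this is (4). Otherwise put $n=v_L(\rho^*\bar D)+1$. Then $n\ge1$ and $n-1\ge v_L(\rho^*f)$. Choose coordinates on $L$. Composing $\rho$ with the inclusion and with $\iota_n$ gives
$$\theta:\operatorname{Spec}L\langle\tau\rangle\to U\times U\subset P,\qquad\theta^*\delta=\delta_n(\rho^*a).$$

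For $g\in L^\times$, the quotient $\iota_n(g)/g$ is a unit, and $v(\iota_ng-g)\ge v(g)+n-1$. To see this, write $g$ as a unit times a power of $t$. Consequently $\theta^*w$ is a unit, and
$$v\Big(\frac{\iota_n\rho^*y_i-\rho^*y_i}{\rho^*f}\Big)\ge v(\rho^*y_i)+n-1-v(\rho^*f)\ge-\operatorname{ht}(\rho).$$
Hence $\operatorname{ht}(\theta)\le\operatorname{ht}(\rho)$. Lemma 3.2, Theorem 5.3 and (6.1) now give $c_L(\rho^*a)\le n+N\operatorname{ht}(\rho)$. Since $\operatorname{ht}(\rho)\ge1$, this proves (6.2).

By Proposition 5.2, $a\in\tilde F(\bar X,\bar D+(N+1)X_\infty)\subset\tilde F(X,D)$. ∎

## 7. The characteristic form

Let $n\ge1$ and $a\in\mathrm{fil}_nF(L)$. Take a model $(X,Z)$ and put $P=P(X,nZ)$. Here $w=(1+t^{n-1}\tau_1)^n$. So $Z_P=p_1^*Z$ is $Z\times\mathbb A^d$ if $n\ge2$, and is the open subset $\{1+\tau_1\ne0\}$ if $n=1$.

The restriction of $\delta\in F(P)$ to $Z_P$ has generic value $\overline{\delta_n(a)}=\psi_n(a)$. We denote this restriction by $\psi_n(a)$ too. It vanishes on the zero section.

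Let $\rho_1,\rho_2$ be $nZ$-close test maps whose closed point maps to $Z$. Pulling back $\delta$ gives
$$\overline{\rho_2^*a-\rho_1^*a}=\psi_n(a)(\bar\rho_1,\bar\xi),\qquad\xi_i=\frac{\rho_2^*x_i-\rho_1^*x_i}{\rho_1^*t^n}.\tag{7.1}$$
This applies in particular to $n$-close embeddings of $\mathcal O_L$. We omit $\bar\rho_1$ when it is the evident map to $\operatorname{Spec}\kappa$.

Let $G_n\subset\mathbb A^d_\kappa$ be the generic fibre of $Z_P\to Z$. Give it the group law
$$\xi*\xi'=\begin{cases}\xi+\xi'&n\ge2,\\ \xi+(1+\xi_1)\xi'&n=1.\end{cases}$$
Thus $G_1\cong\mathbb G_m\ltimes\mathbb G_a^{d-1}$.

Identify $\kappa$ with the coefficient field containing $x_2,\dots,x_d$. Let $E/\kappa$ be a finitely generated extension and $\xi\in G_n(E)$. Let $\sigma_\xi:\kappa\{t\}\to E\{t\}$ be the embedding congruent to the inclusion modulo $t$ with $\sigma_\xi(x)=x+t^n\xi$. Apply (7.1) to the pairs $(\sigma_0,\sigma_\xi)$, $(\sigma_\xi,\sigma_{\xi*\xi'})$ and $(\sigma_0,\sigma_{\xi*\xi'})$. This gives
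$$\psi_n(a)(\xi*\xi')=\psi_n(a)(\xi)+\psi_n(a)(\xi').\tag{7.2}$$

### Proof of Theorem C(1)

Additivity is (7.2). Let $n\ge2$. If $c_L(a)\le n-1$, apply (7.1) at level $n-1$ to the inclusion and $\iota_n$. Here $\xi=t\tau$, so $\psi_n(a)=\psi_{n-1}(a)(0)=0$.

Conversely, suppose $\psi_n(a)=0$. By (7.1), $\overline{\sigma_2a-\sigma_1a}=0$ for all $n$-close pairs. This property is unchanged when a regular element is added to $a$, so we may apply (N).

Use the generic line $\ell$ and the point $z$ of §4. For $u\in U_z^{(n-1)}$, let $\sigma$ be the automorphism in Lemma 4.1(b). The embeddings $\ell^*$ and $\sigma\ell^*$ are $n$-close, so that lemma gives $(\ell^*a,u)=0$. By Proposition 4.2 and Theorem 5.3, $c_L(a)\le n-1$. ∎

### End of the proof of Theorem A

The implication (1)⇒(3) follows from (F3) and (S2), and (3)⇒(4) is trivial.

Suppose that $m=c_L(a)>n$, so that $m\ge2$. Let $\sigma$ be the $K^\sharp$-automorphism of $\mathcal O_{L^\sharp}$ with $\sigma t=t+st^m$. It fixes $x_i-\lambda_it$, so $\sigma x_i=x_i+s\lambda_it^m$ for $i\geq 2$. By Lemma 4.1(b) and (7.1),
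$$(a,1+st^{m-1})_{K^\sharp}=-\psi_m(a)(s,s\lambda_2,\dots,s\lambda_d).$$
The substitution on the right is an isomorphism $\kappa(\tau)\cong\kappa(s,\lambda)$. By Theorem C(1), $\psi_m(a)\ne0$. Since $m-1\ge n$, condition (4) fails. ∎

### The level statement in Theorem B

Let $F$ have level $r$, and assume (4) for fields of transcendence degree $\le r$. Suppose that $n=c_\eta(a)>m=\operatorname{mult}_\eta D$ at a generic point $\eta$ of $D$. Shrink $X$ so that $(X,Z)$ is a model and $D=mZ$.

Put $S=Z\times\mathbb A^{d-1}$, and define $\psi'\in F(S\times\mathbb A^1)$ by $\psi'(z,\lambda,s)=\psi_n(a)(z,s,s\lambda)$. It is nonzero by Theorem C(1), and it vanishes at $s=0$. So it does not come from $S$. By the level hypothesis there is a point $(z,\lambda)\in S$, with residue field $E$ of transcendence degree $\le r-1$, such that $\psi'|_{E(s)}\ne0$.

Lift $z$ to a test map $\rho:\operatorname{Spec}E\{y\}\to X$ with $t\mapsto y$ and $x_i\mapsto x_i(z)+\lambda_iy$. By hypothesis $c(\rho^*a)\le m\le n-1$.

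Let $\sigma_1,\sigma_2:E\{y\}\to E(s)\{y\}$ be the $E$-embeddings $y\mapsto y$ and $y\mapsto y+sy^n$. By Theorem C(1) and (7.1) for $\rho^*a$, the reduction of $\sigma_2\rho^*a-\sigma_1\rho^*a$ is zero. By (7.1) on $X$, it equals $\psi'|_{E(s)}$. This contradiction proves (2). ∎

### Proof of Theorem C(2)

We may assume $d\ge2$. Put $t_0=t^n$ and $L_0=\operatorname{Frac}\kappa\{t_0\}$, with coordinates $(t_0,x_2,\dots,x_d)$. By (F3), $b=\operatorname{Tr}_{L/L_0}a$ has conductor $\le1$.

Take $E=\kappa(\tau_2,\dots,\tau_d)$ and $\xi=(0,\tau_2,\dots,\tau_d)$. The level $n$ embedding $\sigma_\xi$ of $\kappa\{t\}$ fixes $t$. It is obtained from the level one embedding $\sigma_\xi$ of $\kappa\{t_0\}$ by adjoining $t=t_0^{1/n}$ on both sides. The same holds for $\sigma_0$. Base change gives
$$\operatorname{Tr}_{E\{t\}/E\{t_0\}}(\sigma_\xi a-\sigma_0a)=\sigma_\xi b-\sigma_0b.$$
The closed fibre of $E\{t\}$ over $E\{t_0\}$ is one rational point of multiplicity $n$. Reducing, we get
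$$n\,\psi_n(a)(\xi)=\psi_1(b)(\xi).$$

Since $E$ is infinite, $\xi$ is a commutator in $G_1(E)=E^\times\ltimes E^{d-1}$. So the right side vanishes by (7.2), and $\psi_n(a)(n\xi)=0$. As $n$ is invertible, $n\xi$ is a generic point of the hyperplane $\tau_1=0$. Thus $\psi_n(a)$ vanishes on this hyperplane. By additivity it depends only on $\tau_1$. ∎

### Proof of Theorem C(3)

By (1) and (2), $\psi_n$ embeds $\mathrm{fil}_n/\mathrm{fil}_{n-1}$ in $\operatorname{Add}_F(\kappa)$ for all $n\ge2$.

Let $\phi\in\operatorname{Add}_F(\kappa)$, $j\ge1$ and $b=\phi(t^{-j})$. Take $m\ge\max(j+1,c_L(b))$ and $\xi=(s,0,\dots,0)\in G_m(\kappa(s))$. The embedding $\sigma_\xi$ is $\kappa$-linear, so
$$\sigma_\xi b-\sigma_0b=\phi\big((t+st^m)^{-j}-t^{-j}\big).$$
The argument of $\phi$ is integral. It reduces to $0$ if $m>j+1$, and to $-js$ if $m=j+1$.

If $c_L(b)>j+1$, the choice $m=c_L(b)$ gives $\psi_m(b)=0$, contradicting (1). Hence $c_L(b)\le j+1$, and $\psi_{j+1}(b)=\phi(-j\tau_1)$.

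So $\psi_{j+1}$ maps onto $\operatorname{Add}_F(\kappa)$, and $\phi\mapsto\phi(t^{-j})$ induces an isomorphism $\operatorname{Add}_F(\kappa)\cong\mathrm{fil}_{j+1}/\mathrm{fil}_j$. The expansion and its uniqueness follow by induction on $n$. ∎

## 8. Torsors under finite group schemes

Let $\operatorname{char}k=p>0$. A finite commutative $k$-group is the product of an étale part, an infinitesimal multiplicative part and an infinitesimal unipotent part. The conductors for the first two are explicit in [RS, §9]. We treat the third.

Let $\varphi$ be the Frobenius of $W_m$. Recall the filtrations
$$\mathrm{fil}^{\log}_nW_m(L)=\{(a_0,\dots,a_{m-1}):p^{m-1-i}v_L(a_i)\ge-n\text{ for all }i\},$$
$$\mathrm{Fil}_n=\mathrm{fil}^{\log}_{n-1}W_m(L)+V^{m-e}\mathrm{fil}^{\log}_nW_e(L),\qquad e=\min(m,v_p(n)).$$
By [RS, Thm 7.20], the motivic filtration on $W_m(L)$ is the Kato–Russell filtration $\mathrm{fil}_n=\sum_{i\ge0}\varphi^i\mathrm{Fil}_n$ for $n\geq1$. Also $\mathrm{fil}_1=W_m(\mathcal O_L)$.

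Put $G_{m,h}=\ker(\varphi^h:W_m\to W_m)$. Then $H^1_{\rm fppf}(L,G_{m,h})=W_m(L)/\varphi^hW_m(L)$.

**Theorem D.** *The motivic conductor of a class in $H^1_{\rm fppf}(L,G_{m,h})$ is the minimum of the Kato–Russell conductors of its representatives.*

*Every finite commutative infinitesimal unipotent $G$ embeds in some $G_{m,h}^N$. For any such embedding, the conductor of a $G$-torsor is the maximum of the conductors of the $N$ induced $G_{m,h}$-torsors.*

*Proof.* We first prove the following for $n\ge2$:
$$a\in\mathrm{fil}_n,\quad\psi_n(a)\in\varphi W_m(\kappa(\tau))\quad\Longrightarrow\quad a\in\varphi\,\mathrm{fil}_n+\mathrm{fil}_{n-1}.\tag{8.1}$$
Changing $a$ by an element of $\varphi\,\mathrm{fil}_n+\mathrm{fil}_{n-1}$ preserves the hypothesis. By the description of $\mathrm{Fil}_n/\mathrm{Fil}_{n-1}$ in [RS, Cor 7.18], we may assume that $a=0$ or that $a$ has one of the following forms, with $b\in\kappa$.

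* If $p\nmid n$: $a=V^{m-1-i}[bt^{-j}]$, where $n-1=p^ij$, $p\nmid j$ and $i<m$.
* If $p\mid n$: $a=V^{m-1}[bt^{1-n}]+V^{m-e}(\gamma[t]^{-j})$, where $\gamma\in W_e(\kappa)$ and $j=n/p^{e-1}$ is divisible by $p$.

Let $\partial:W_m\to\Omega^1$ be Serre's map $(a_i)\mapsto\sum_i a_i^{p^{m-1-i}-1}da_i$. On a function field its kernel is $\varphi W_m$ [Il, I.3.11].

In both cases $\partial a=t^{-n}\sum_l g_l\,dx_l$ with $g_l\in\mathcal O_L$. The coefficient of $d\tau_l$ in $\delta_n(\partial a)$ is $\iota_n(g_l)\,t^n/\iota_n(t)^n$, which reduces to $\bar g_l$. Since $\partial\psi_n(a)=0$, all the $\bar g_l$ vanish.

In the first case $g_1=-jb^{p^i}$, so $a=0$. In the second case
$$\partial a=t^{-n}(b\,dt+t\,db+\partial\gamma).$$
So $b=0$ and $\partial\gamma=0$, whence $\gamma=\varphi\gamma'$. Then $a=\varphi V^{m-e}(\gamma'[t]^{-j/p})$ lies in $\varphi\,\mathrm{fil}^{\log}_{n/p}\subset\varphi\,\mathrm{fil}_n$. This proves (8.1).

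Now let $a$ have minimal conductor $n$ in its class $[a]$. By functoriality $c_L([a])\le n$. We may assume $n\ge2$, since $n=1$ does not occur.

If $c_L([a])<n$, then $\psi_n([a])=0$, so $\psi_n(a)\in\varphi^hW_m(\kappa(\tau))$. The map $\varphi$ is injective, commutes with $\psi_n$ and preserves the filtration. Applying (8.1) $h$ times gives $a\in\varphi^hW_m(L)+\mathrm{fil}_{n-1}$. This contradicts minimality and proves the first assertion.

Finally, $G$ embeds in some $W_m^N$ [DG, V, §1]. Being infinitesimal, it lies in $G_{m,h}^N$ for large $h$. For any embedding in $G_{m,h}^N$, the quotient is infinitesimal, so it has no nonzero points on reduced schemes. Hence $H^1_{\rm fppf}(-,G)\to H^1_{\rm fppf}(-,G_{m,h})^N$ is an injection of reciprocity sheaves. The motivic conductor of a subsheaf is the restricted conductor, and that of a direct sum is the maximum [RS, Prop 4.19, Lemma 4.20]. ∎
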